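\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\ep{\varepsilon}
\def\SH{\mathrm{SH}}
\def\HF{\mathrm{HF}}
\def\EHZ{\mathrm{EHZ}}
\def\len{\mathrm{len}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\ulim}{ulim}

\begin{document}

\title{Symplectic homology of fiberwise convex sets via trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Irie's isomorphism between the symplectic homology of a nonempty, compact, fiberwise convex set in $T^*\R^n$ and a relative homology of the loop space of $\R^n$. The inverse function theorem identifies the Floer complex with a Morse complex on a space of trigonometric polynomials. Convolution with a Fej\'er kernel then leads from that space to the loop space. No hybrid moduli spaces and no Morse theory on the loop space are needed. We also shorten the deduction that the symplectic homology capacity of a convex body equals its Ekeland--Hofer--Zehnder capacity.
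\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symplectic homology and loop spaces}

Fix an integer $n\ge1$. We write points of $T^*\R^n$ as $z=(q,p)$, use the symplectic form $\sum_i dp_i\wedge dq_i$, and put $S^1:=\R/\Z$. Coefficients are always in $\Z/2$. To a nonempty compact set $K\subset T^*\R^n$ and real numbers $a<b$, Floer theory attaches the \emph{symplectic homology} $\SH^{[a,b)}_*(K)$, whose definition is recalled in Section 2.

The set $K$ is \emph{fiberwise convex} if each $K_q:=\{p\mid (q,p)\in K\}$ is convex, possibly empty. On the Sobolev space $\Lambda:=L^{1,2}(S^1,\R^n)$ define
\[
\len_K(\gamma):=\int_{S^1}\max_{p\in K_{\gamma(t)}}p\cdot\dot\gamma(t)\,dt,
\qquad
\Lambda^a_K:=\{\gamma\in\Lambda\mid \len_K(\gamma)<a\}.
\]
Here $\max\emptyset=-\infty$, so $\len_K(\gamma)=-\infty$ exactly when $\gamma$ leaves the projection of $K$ to $\R^n$.

\subsection{Main results}

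Our purpose is a new proof of the following theorem of Irie.

\begin{thm}[{\cite[Theorem 3.4]{Irie}}]\label{main}
There are isomorphisms $\SH^{[a,b)}_*(K)\cong H_*(\Lambda^b_K,\Lambda^a_K)$, one for each nonempty, compact, fiberwise convex $K\subset T^*\R^n$ and each pair of real numbers $a<b$, such that
\[
\begin{CD}
\SH^{[a,b)}_*(K) @>{\cong}>> H_*(\Lambda^b_K,\Lambda^a_K)\\
@VVV @VVV\\
\SH^{[a',b')}_*(K') @>{\cong}>> H_*(\Lambda^{b'}_{K'},\Lambda^{a'}_{K'})
\end{CD}
\]
commutes whenever $K'\subset K$, $a\le a'$ and $b\le b'$.
\end{thm}

The proof in \cite{Irie} follows Abbondandolo--Schwarz \cite{AS1}. It constructs a cofinal sequence of smooth, fiberwise strictly convex Hamiltonians. It then uses Morse complexes of the dual Lagrangian functionals on $\Lambda$, built from the pseudo-gradients of \cite{AS2}, and the equality of their Morse indices with Conley--Zehnder indices. The isomorphism and its naturality come from three kinds of hybrid moduli spaces of half-cylinders. Each kind requires $C^0$-estimates (from \cite{Irie14}), transversality, compactness and gluing.

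We replace all of this by two steps.
\begin{itemize}
\item For the standard complex structure, discarding high Fourier modes is a small perturbation of the Floer equation. Hence the Floer complex and its continuation maps \emph{coincide} with those of finite-dimensional Morse theory (Proposition \ref{galerkin}). Convexity plays no role here.
\item The finite-dimensional groups make sense for Hamiltonians that are merely continuous. We may therefore use the fiberwise convex hull of $k\dist(\cdot,K)^2-1/k$. After maximizing over $p$, the comparison with $\Lambda$ reduces to one application of Jensen's inequality (Lemma \ref{smoothing}).
\end{itemize}
From Floer theory we quote only facts that enter the construction of Floer homology. The other quoted tools are finite-dimensional Morse homology, Alexander duality and the Vietoris--Begle theorem.

\begin{rem}
Reducing the action functional to finitely many Fourier modes is classical; see Conley--Zehnder \cite{CZ}. The plan of our first step, to match critical points and rigid trajectories by the inverse function theorem, is the one Lidman--Manolescu \cite{LM} carried out in the much harder setting of Seiberg--Witten theory. Hecht \cite{Hecht} and Gutt--Ramos \cite{GR} compare the Floer complex with an infinite-dimensional Morse complex of the same functional. For cotangent bundles of closed manifolds, the relation to loop spaces goes back to \cite{Viterbo, SW, AS1}. Of these, Viterbo's argument \cite{Viterbo} is closest in spirit to ours, since it passes through a finite-dimensional model given by generating functions.
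\end{rem}

We also recover the principal application of Theorem \ref{main}. The two capacities are defined in Section 5.

\begin{thm}[{\cite[Theorem 1.4]{Irie}, \cite{AK}}]\label{capacity}
Every convex body $K\subset T^*\R^n$ satisfies $c_{\SH}(K)=c_{\EHZ}(K)$.
\end{thm}

Here we use Irie's family of loops, but estimate it directly by supporting hyperplanes. This removes the approximation by ``nice'' convex bodies and the separate treatment of $n=1$.

\subsection{Structure of this paper}

Section 2 fixes definitions and states what we quote from Floer and Morse theory. Section 3 carries out the first step above and Section 4 the second. Section 5 deduces Theorem \ref{capacity}.

\section{Floer homology and Morse homology}

We write $\|\cdot\|$ for the $L^2$-norm on $S^1$ and put $Z:=\R\times S^1$, with coordinates $(s,t)$. Gradients and Hessians of Hamiltonians are taken in $z$. Fix a smooth function $\beta(s)$ with $\beta=0$ for $s\le0$, $\beta=1$ for $s\ge1$, and $\beta'>0$ in between.

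\subsection{Filtered Floer homology}

The operator $D(q,p):=(-\dot p,\dot q)$ is self-adjoint on $L^2(S^1,\R^{2n})$. Its spectrum is $2\pi\Z$, and each eigenvalue has multiplicity $2n$. The action functional
\[
\A_H(q,p):=\int_{S^1}\big(p\cdot\dot q-H(t,q,p)\big)\,dt
\]
has $L^2$-gradient $Dz-\nabla H(z)$, and its critical points form the set $\mathcal P(H)$ of $1$-periodic orbits. As in \cite{Irie}, we consider $H\in C^\infty(S^1\times T^*\R^n)$ such that:
\begin{itemize}
\item[(H0):] All $x\in\mathcal P(H)$ are nondegenerate, that is, $D-\nabla^2H(x)\colon L^{1,2}\to L^2$ is invertible.
\item[(H1):] $H-A|z|^2$ is constant outside a compact set, for some $A\in\R_{>0}\setminus\pi\Z$.
\end{itemize}
Then $\mathcal P(H)$ and $\Spec(H):=\A_H(\mathcal P(H))$ are finite. The Conley--Zehnder index $\mu$ is normalized so that the constant orbit of $|z|^2/2$ has index $n$.

By a \emph{path} from $H^-$ to $H^+$, both satisfying (H0) and (H1), we mean a family $(H_s)_{s\in\R}$ of one of two types. A \emph{constant} path has $H_s=H^-=H^+$. An \emph{increasing} path has $H^-<H^+$ and
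\[
H_s=(1-\beta(s))H^-+\beta(s)H^++h_s,\qquad \partial_sH_s\ge0,
\]
with $h$ smooth and compactly supported in $(0,1)\times S^1\times T^*\R^n$. For the standard complex structure, the Floer equation reads
\begin{equation}\label{floer}
\partial_su+Du=\nabla H_s(u),\qquad u\colon Z\to\R^{2n}.
\end{equation}
A \emph{trajectory} is a solution that converges to periodic orbits as $s\to\pm\infty$. A path is \emph{regular} if
\[
\mathcal D_u:=\partial_s+D-\nabla^2H_s(u)\colon L^{1,2}(Z)\to L^2(Z)
\]
is onto for every trajectory $u$. We call $H$ regular if its constant path is. We use the following standard facts.
\begin{itemize}
\item[(F1):] A bounded solution of \eqref{floer} with finite energy $\int_Z|\partial_su|^2$ is a trajectory. Trajectories converge exponentially, with all derivatives \cite[Lectures 1, 2]{Salamon}.
\item[(F2):] Let $B(s,t)$ be a smooth family of symmetric matrices which converges uniformly, as $s\to\pm\infty$, to the Hessians along nondegenerate orbits $x^\pm$. Then $\partial_s+D-B\colon L^{1,2}(Z)\to L^2(Z)$ is Fredholm of index $\mu(x^-)-\mu(x^+)$ \cite[Theorem 4.1]{SZ}.
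\item[(F3):] With the complex structure fixed, $H$ can be made regular by an arbitrarily small compactly supported perturbation. Any regular $H^-<H^+$ are joined by a regular increasing path. See \cite[Theorem 5.1]{FHS} and \cite[Chapters 8, 11]{AD}.
\end{itemize}
The references for (F3) treat closed manifolds. They apply here with perturbations supported in a large ball, because the trajectories of all nearby paths stay in one compact set (Lemma \ref{bounds}, which does not assume regularity). For increasing paths one perturbs only for $1/3\le s\le2/3$, where $\partial_sH_s>0$.

For regular $H$, the group $\HF_*^{[a,b)}(H)$ is the homology of the complex generated by the orbits with action in $[a,b)$ and graded by $\mu$. The differential counts trajectories of index $1$ modulo translation. Counting trajectories of index $0$ of a regular increasing path gives the monotonicity map $\HF_*^{[a,b)}(H^-)\to\HF_*^{[a,b)}(H^+)$. These groups and maps do not depend on the regular auxiliary data \cite{FH}, so they are the ones used in \cite{Irie}.

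\subsection{Symplectic homology}

By definition,
\[
\SH_*^{[a,b)}(K):=\varinjlim_H\HF_*^{[a,b)}(H),
\]
where $H$ satisfies (H0) and (H1) and is negative on $S^1\times K$.

Let $\mathcal G_K$ be the directed set of all \emph{continuous} functions on $S^1\times T^*\R^n$ that are negative on $S^1\times K$ and bounded above by a multiple of $1+|z|^2$. Each of them lies strictly below a smooth member of $\mathcal G_K$ satisfying (H1). A small perturbation makes the latter nondegenerate and regular, and adding a small constant shifts its spectrum. So the regular $H\in\mathcal G_K$ whose spectrum avoids a given finite set are cofinal in $\mathcal G_K$, and they suffice to compute $\SH_*^{[a,b)}(K)$.

\subsection{Morse homology in finite dimensions}

For a real function $f$ on a space, put
\[
H_*^{[a,b)}(f):=H_*(\{f<b\},\{f<a\}).
\]
A continuous map $\psi$ with $f'\circ\psi\le f$ induces $\psi_*\colon H_*^{[a,b)}(f)\to H_*^{[a,b)}(f')$.

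Call a smooth Morse function $f$ on a Euclidean space \emph{good} if its Hessian is bounded, $|\nabla f|\to\infty$ at infinity, and the unstable and stable manifolds $W^u(x)$, $W^s(y)$ of $-\nabla f$ are transverse whenever $\ind x-\ind y\le1$. Let $f,f'$ be good, and let $a<b$ be regular values.
\begin{itemize}
\item[(M1):] The Morse complex generated by the critical points with values in $[a,b)$ computes $H_*^{[a,b)}(f)$, naturally in $a$ and $b$.
\item[(M2):] Let $\psi$ be a diffeomorphism with $f'\circ\psi\le f$, such that $\psi(W^u(x;f))$ is transverse to $W^s(y;f')$ whenever $\ind x\le\ind y$. Counting these intersections gives a chain map which induces $\psi_*$.
\end{itemize}
See \cite[Section 2]{AM} and \cite[Appendix A]{AS3}, with the cellular filtrations taken relative to $\{f<a\}$. Transversality for the remaining index differences can be arranged by a small perturbation that changes none of the counts.

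\section{Floer homology and trigonometric polynomials}

Let $V_N\subset\Lambda$ be the space of trigonometric polynomials of degree at most $N$, and put
\[
d_N:=\dim V_N=n(2N+1),\qquad E_N:=V_N\times V_N.
\]
We give $E_N$ the $L^2$-metric. It is the sum of the eigenspaces of $D$ with eigenvalues in $[-2\pi N,2\pi N]$. This section proves the following statement.

\begin{prop}\label{galerkin}
Let $H$ be regular and let $a<b$ lie outside $\Spec(H)$. For all large $N$ there is an isomorphism
\[
\HF_*^{[a,b)}(H)\cong H^{[a,b)}_{*+d_N}(\A_H|_{E_N}).
\]
Any given monotonicity map between two such Floer groups, and any given map that increases $a$ and $b$, corresponds for all large $N$ to the map induced by inclusion.
\end{prop}

\subsection{The truncated equation}

Fix a path $(H_s)$, and let $P_N$ be the truncation of Fourier series at degree $N$. The negative gradient equation of $\A_{H_s}|_{E_N}$ is
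\[
\mathcal F_N(u):=\partial_su+Du-P_N\nabla H_s(u)=0.
\]
An \emph{$N$-trajectory} is a solution $u\colon\R\to E_N$ that converges to critical points at both ends. We regard it as a map on $Z$. We allow $N=\infty$, meaning a trajectory of \eqref{floer}.

\begin{lem}\label{bounds}
The energy and each $C^k(Z)$-norm of $N$-trajectories are bounded, uniformly in $N\le\infty$. The $C^0$-bound is also uniform under $C^2$-small perturbations of the path.
\end{lem}

\begin{proof}
Let $A^\pm$ be the constants in (H1) for $H^\pm$. Since $\nabla H^\pm-2A^\pm z$ is bounded and $2A^\pm\notin2\pi\Z$, we have
\begin{equation}\label{proper}
\|z\|\le C\big(1+\|Dz-P_N\nabla H^\pm(z)\|\big)\qquad(z\in E_N)
\end{equation}
with $C$ independent of $N$. So critical points are bounded in $L^2$, hence in $L^{1,2}$ by their equation, and their actions are bounded. As $\frac d{ds}\A_{H_s}(u(s))\le-\|\partial_su(s)\|^2$, the energy is bounded. Every interval of length $3$ therefore contains some $s\notin(0,1)$ at which $\|\partial_su(s)\|$ is bounded, and then so is $\|u(s)\|$ by \eqref{proper}. The energy bound and the Cauchy--Schwarz inequality now bound $\|u(s)\|$ for all $s$.

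The operator $\partial_s+D$ is the standard Cauchy--Riemann operator, and $P_N$ does not increase $L^{k,2}$-norms. For intervals $I\Subset I'$, the interior elliptic estimate gives
\[
\|u\|_{L^{k+1,2}(I\times S^1)}\le C\big(\|u\|_{L^{k,2}(I'\times S^1)}+\|\nabla H_s(u)\|_{L^{k,2}(I'\times S^1)}\big),
\]
with $C$ independent of $N$ and unchanged by translating the intervals. The last term is bounded in terms of the preceding one. For $k\le1$ this holds because $\nabla^2H_s$ is bounded and $\nabla H_s$, $\partial_s\nabla H_s$, $\partial_t\nabla H_s$ grow at most linearly. For $k\ge2$ it is the usual composition estimate, since $L^{k,2}\subset C^0$. Induction on $k$ gives all the bounds. The $C^0$-bound uses only $k\le1$, hence only two derivatives of the path.
\end{proof}

\begin{lem}\label{linear}
Let $B$ be a matrix function on $S^1$ or on $Z$, with $B$ and $\partial_tB$ bounded.
\begin{enumerate}
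\item[(i):] If $B_N\to B$ uniformly, then $P_NB_N\to B$ in the norm of operators $L^{1,2}\to L^2$.
\item[(ii):] On maps $\R\to E_N^\perp$, the operator $\partial_s+D\colon L^{1,2}(Z)\to L^2(Z)$ is invertible. Consequently $\partial_s+D-P_NB$ has the same kernel and cokernel as its restriction to maps $\R\to E_N$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from
\[
\|P_NB_N\xi-B\xi\|_{L^2}\le\sup|B_N-B|\cdot\|\xi\|_{L^2}+(2\pi N)^{-1}\|\partial_t(B\xi)\|_{L^2}.
\]
For (ii), the Fourier transform in $s$ turns $\partial_s+D$ into multiplication by $i\sigma+2\pi l$ on the $2\pi l$-eigenspace of $D$, and here $|l|>N$. The operator $\partial_s+D-P_NB$ preserves the $E_N$-valued maps and induces $\partial_s+D$ on the quotient.
\end{proof}

We use the inverse function theorem in the following form.
\begin{itemize}
\item[(IFT):] Let $\Phi_N$ be maps between two fixed Banach spaces, with uniformly Lipschitz derivatives. Suppose that $\Phi_N(0)\to0$ and that $d\Phi_N(0)$ converges in norm to an isomorphism. Then there is a fixed ball around $0$ in which $\Phi_N$, for large $N$, has exactly one zero, and this zero tends to $0$.
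\end{itemize}
The Lipschitz condition will always hold, because $\nabla^3H_s$ is bounded and $L^{1,2}\subset L^4$ on both $S^1$ and $Z$.

\subsection{Critical points}

\begin{lem}\label{critical}
Let $H$ satisfy \textup{(H0)} and \textup{(H1)}. For large $N$ there is a bijection $x\mapsto x_N$ from $\mathcal P(H)$ to the critical set of $\A_H|_{E_N}$, with $x_N\to x$ in $C^\infty$. The point $x_N$ is nondegenerate, of Morse index $\mu(x)+d_N$.
\end{lem}

\begin{proof}
By (H0) and Lemma \ref{linear}(i), (IFT) applies to
\[
L^{1,2}(S^1)\to L^2(S^1),\qquad \xi\mapsto D(x+\xi)-P_N\nabla H(x+\xi).
\]
It gives a unique solution $x_N=x+\xi_N$ near $x$, which lies in $E_N$ because $D(1-P_N)x_N=0$. Critical points are $N$-trajectories of the constant path. So by Lemma \ref{bounds}, any sequence of them with $N\to\infty$ subconverges in $C^\infty$ to an element of $\mathcal P(H)$. Hence $x_N\to x$ in $C^\infty$, and for large $N$ there are no other critical points. Nondegeneracy follows from Lemma \ref{linear}(i).

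Put $B_N:=(1-\beta)\nabla^2H(x_N)+\beta\,\mathrm{Id}$. By (F2) and Lemma \ref{linear}(i), the operator $\partial_s+D-P_NB_N$ has index $\mu(x)-n$ for large $N$. By Lemma \ref{linear}(ii), this is the index of an ordinary differential operator on $E_N$, namely the difference of the Morse indices at its two ends. The index of $(D-1)|_{E_N}$ is $2n(N+1)=d_N+n$. Thus $\mu(x)-n=\ind x_N-(d_N+n)$.
\end{proof}

\subsection{Trajectories}

Suppose now that the path and its ends $H^\pm$ are regular. Put $e:=1$ for a constant path and $e:=0$ for an increasing one. Take $x\in\mathcal P(H^-)$ and $y\in\mathcal P(H^+)$ with $\mu(x)-\mu(y)\le e$, and with $x\ne y$ if $e=1$. Let $\M_N$ be the set of $N$-trajectories from $x_N$ to $y_N$, and $\M_\infty$ the set of trajectories from $x$ to $y$. When $e=1$, we count elements modulo translation. The number of elements of $\M_\infty$ is finite, as in the definition of Floer homology.

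\begin{lem}\label{trajectories}
For large $N$, the set $\M_N$ is cut out transversally and has as many elements as $\M_\infty$.
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{Any sequence $u_N\in\M_N$ with $N\to\infty$ has a subsequence which converges uniformly on $Z$, after translations if $e=1$, to an element of $\M_\infty$.}

This is the usual breaking argument. By Lemma \ref{bounds}, for any sequence $(s_N)$ the maps $u_N(\cdot+s_N)$ subconverge in $C^\infty_{\rm loc}$. By (F1) the limit is a trajectory: of $H^\pm$ if $s_N\to\pm\infty$, and of a translate of the path if $(s_N)$ is bounded. Passing to subsequences, select successively sequences $(s^1_N),(s^2_N),\dots$ whose mutual distances tend to infinity and whose limit trajectories depend on $s$. When $e=0$, begin with $s^1_N=0$, whatever its limit. An $s$-dependent trajectory of $H^\pm$ has energy at least the smallest gap in $\Spec(H^\pm)$. So the selection stops after finitely many sequences, say $r$.

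It follows that for each $\ep>0$ there is $R$ with the following property. If $N$ is large and $|s-s_N^i|\ge R$ for all $i$, then $u_N(s)$ is uniformly $\ep$-close to a periodic orbit (of $H^-$ if $s\le0$, of $H^+$ if $s>0$). For small $\ep$, this orbit is the same throughout each of the $r+1$ intervals formed by such $s$. Hence the $r$ limits form a chain from $x$ to $y$, and their indices add up to $\mu(x)-\mu(y)\le e$. By regularity all these indices are nonnegative, and an $s$-dependent trajectory of a constant path has index at least $1$. Therefore $r=1$. The $\ep$-closeness on the two unbounded intervals makes the convergence uniform.

\textbf{Step 2.} \emph{If $u_N,u_N'\in\M_N$ both converge uniformly to $u\in\M_\infty$, then for large $N$ they are transverse and equal, up to translation if $e=1$.}

The operator $\mathcal D_u$ is onto, of index $e$. If $e=0$, put $\lambda:=0$. If $e=1$, put $\lambda(\xi):=\int_{I\times S^1}\xi\cdot\partial_su$, where the compact interval $I$ is chosen so that $\lambda(\partial_su)>0$. In both cases
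\[
(\mathcal D_u,\lambda)\colon L^{1,2}(Z)\to L^2(Z)\oplus\R^e
\]
is an isomorphism. The linearizations of $\mathcal F_N$ at $u_N$ converge to $\mathcal D_u$ by Lemma \ref{linear}(i). So they are eventually onto, and Lemma \ref{linear}(ii) gives transversality in $E_N$.

If $e=1$, the function $\tau\mapsto\lambda(u(\cdot+\tau)-u)$ changes sign at $0$. After translations tending to $0$ we may thus assume $\lambda(u_N)=\lambda(u'_N)=\lambda(u)$. In both cases $\xi:=u_N-u_N'$ decays exponentially, since $x_N$ and $y_N$ are nondegenerate, and it satisfies
\[
(\partial_s+D-P_NB_N)\xi=0,\qquad\lambda(\xi)=0,\qquad B_N:=\int_0^1\nabla^2H_s(u_N'+\tau\xi)\,d\tau.
\]
Since $B_N\to\nabla^2H_s(u)$ uniformly, Lemma \ref{linear}(i) forces $\xi=0$ for large $N$.

\textbf{Step 3.} \emph{Every $u\in\M_\infty$ is the uniform limit of elements $u_N\in\M_N$, defined for all large $N$.}

Put $w_N:=u+(1-\beta)(x_N-x)+\beta(y_N-y)$. Then $\|\mathcal F_N(w_N)(s)\|\to0$, locally uniformly in $s$. For $s\ge1$,
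\[
\mathcal F_N(w_N)=\big(\nabla H^+(u)-\nabla H^+(y)\big)-P_N\big(\nabla H^+(y_N+u-y)-\nabla H^+(y_N)\big)
\]
has norm at most $C\|u(s)-y\|$, and likewise for $s\le0$. By (F1) and dominated convergence, $\mathcal F_N(w_N)\to0$ in $L^2(Z)$. By Lemma \ref{linear}(i), (IFT) applies to $\xi\mapsto(\mathcal F_N(w_N+\xi),\lambda(\xi))$. It gives solutions $u_N=w_N+\xi_N$ with $\xi_N\to0$ in $L^{1,2}(Z)$.

The difference $u_N-(1-\beta)x_N-\beta y_N$ lies in $L^{1,2}(Z)$. Hence so does $(1-P_N)u_N$, which is annihilated by $\partial_s+D$ and therefore vanishes. Thus $u_N\in\M_N$. Finally, $\xi_N$ tends to $0$ in $L^2$ and is bounded in $C^1$ by Lemma \ref{bounds}, so it tends to $0$ uniformly.

\textbf{Step 4.} Distinct elements of $\M_\infty$ are at positive uniform distance. When $e=1$ this remains true modulo translation, because $x\ne y$. So for large $N$, Step 3 gives an injection of $\M_\infty$ into $\M_N$. If for infinitely many $N$ some element of $\M_N$ were outside its image or not transverse, Steps 1 and 2 would give a contradiction.
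\end{proof}

\subsection{Proof of Proposition \ref{galerkin}}

By \eqref{proper} and Lemmas \ref{critical} and \ref{trajectories}, for large $N$ the function $\A_H|_{E_N}$ is good, and $x\mapsto x_N$ identifies the Floer complex with its Morse complex, shifted by $d_N$. Since $\A_H(x_N)\to\A_H(x)\notin\{a,b\}$, the generators in the window $[a,b)$ correspond. Now (M1) gives the isomorphism and its naturality in $a$ and $b$.

For a regular increasing path put $f_s:=\A_{H_s}|_{E_N}$. Let $\psi_s$ be the flow of the Lipschitz vector field $-\nabla f_s$ from time $0$ to time $s$. The elements of $\M_N$ correspond to the points of $\psi_1(W^u(x_N))\cap W^s(y_N)$. By Lemma \ref{trajectories} and (M2), the monotonicity map corresponds to $(\psi_1)_*$. For $0\le s\le1$ we have $f_1\circ\psi_s\le f_s\circ\psi_s\le f_0$. Hence $(\psi_1)_*=(\psi_0)_*$, which is the map induced by inclusion. \qed

\section{Proof of Theorem \ref{main}}

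Throughout this section $K$ is nonempty, compact and fiberwise convex. We choose explicit Hamiltonians in Section 4.1, eliminate $p$ in Section 4.2, prove the key inequality in Section 4.3, and take limits in Section 4.4.

\subsection{A cofinal sequence}

For integers $k\ge1$ put $g_k:=k\dist(\cdot,K)^2-1/k$. Its Legendre transform in $p$ is
\[
L_k(q,v):=\max_p\big(p\cdot v-g_k(q,p)\big)=\max_{(q',p')\in K}\big(p'\cdot v-k|q-q'|^2\big)+\frac{|v|^2}{4k}+\frac1k.
\]
Transforming once more gives the largest fiberwise convex function below $g_k$:
\[
G_k(q,p):=\max_v\big(p\cdot v-L_k(q,v)\big).
\]
It is continuous, because $L_k$ is continuous and grows quadratically in $v$, locally uniformly in $q$. By compactness of $K$,
\begin{equation}\label{limitL}
L_k(q,v)\searrow\max_{p\in K_q}p\cdot v\qquad(k\to\infty).
\end{equation}

\begin{lem}\label{cofinal}
The sequence $(G_k)$ is increasing and cofinal in $\mathcal G_K$. There are constants $C_k$ such that, for all $z,w\in\R^{2n}$,
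\begin{equation}\label{shift}
G_k(z)\ge\tfrac k2|z|^2-C_k,\qquad G_k(z+w)\le G_{2k}(z)+2k|w|^2.
\end{equation}
\end{lem}

\begin{proof}
For suitable $C_k$, the convex function $\frac k2|z|^2-C_k$ lies below $g_k$, hence below $G_k$. For fixed $w$, the function $G_k(\cdot+w)-2k|w|^2$ is fiberwise convex. It lies below $g_{2k}$, since $\dist(z+w,K)^2\le2\dist(z,K)^2+2|w|^2$. This proves \eqref{shift}.

We have $G_k\in\mathcal G_K$ because $G_k\le g_k$. By \eqref{limitL}, $G_k(q,p)$ increases to $\sup_v(p\cdot v-\max_{p'\in K_q}p'\cdot v)$. As $K_q$ is compact and convex, this equals $0$ on $K$ and $+\infty$ elsewhere. Given $G\in\mathcal G_K$, we thus have $G<G_k$ for large $k$: outside a fixed ball by \eqref{shift} and monotonicity, and on that ball by compactness.
\end{proof}

Define continuous functions $S_k$ on $\Lambda$ and $S_{k,N}$ on $V_N$ by
\[
S_k(q):=\int_{S^1}L_k(q,\dot q)\,dt,\qquad S_{k,N}(q):=\max_{p\in V_N}\A_{G_k}(q,p).
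\]
By \eqref{limitL} and monotone convergence, $S_k\searrow\len_K$. The function $L_k$ is also the Legendre transform of $G_k$, and a maximizing $p$ at one time is almost maximizing at nearby times. So for $q\in V_N$,
\begin{equation}\label{sup}
S_{k,N}(q)\le S_k(q)=\sup\{\A_{G_k}(q,p)\mid p\colon S^1\to\R^n\text{ bounded and Borel}\}.
\end{equation}

\subsection{Eliminating the momentum}

\begin{lem}\label{duality}
There is an isomorphism $H^{[a,b)}_{*+d_N}(\A_{G_k}|_{E_N})\cong H_*^{[a,b)}(S_{k,N})$, natural in $k$, $K$, $a$ and $b$.
\end{lem}

\begin{proof}
Put $d:=d_N$. In the spheres $E_N\cup\{\infty\}=S^{2d}$ and $V_N\cup\{\infty\}=S^d$, consider the compact sets
\[
F_c:=\{\A_{G_k}\ge c\}\cup\{\infty\},\qquad F'_c:=\{S_{k,N}\ge c\}\cup\{\infty\}.
\]
The projection $(q,p)\mapsto q$ is proper on $\{\A_{G_k}\ge c\}$ by \eqref{shift}, so it defines a continuous surjection $F_c\to F'_c$. Its fibers are compact convex sets or the point $\infty$, since $\A_{G_k}$ is concave in $p$. By the Vietoris--Begle theorem \cite[6.9.15]{Spanier}, a continuous surjection of compact Hausdorff spaces with acyclic fibers induces an isomorphism in \v Cech cohomology. Alexander duality \cite[6.2.17]{Spanier} gives $H_i(S^m\setminus B,S^m\setminus A)\cong\check H^{m-i}(A,B)$ for compact $B\subset A\subset S^m$. Hence
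\[
H^{[a,b)}_{j+d}(\A_{G_k}|_{E_N})\cong\check H^{d-j}(F_a,F_b)\cong\check H^{d-j}(F'_a,F'_b)\cong H_j^{[a,b)}(S_{k,N}).
\]
All three isomorphisms commute with inclusions.
\end{proof}

\subsection{The key inequality}

The next lemma reverses the inequality in \eqref{sup}, at the price of smoothing $q$ and doubling $k$.

\begin{lem}\label{smoothing}
For each $k$ there are an integer $m(k)$ and a homotopy of linear maps $R_\tau\colon\Lambda\to\Lambda$, $0\le\tau\le1$, preserving every $V_N$, with $R_0=\mathrm{id}$ and $R_1(\Lambda)\subset V_{m(k)}$, such that for all $N\ge m(k)$ and $q\in V_N$,
\[
S_{2k}(R_1q)\le S_{k,N}(q),\qquad S_{2k}(R_\tau q)\le S_k(q),\qquad S_{2k,N}(R_\tau q)\le S_{k,N}(q).
\]
\end{lem}

\begin{proof}
A Fej\'er kernel $\rho$ is an even, nonnegative trigonometric polynomial of integral $1$. Choose its degree $m(k)$ so large that $\int_{-1/2}^{1/2}r^2\rho(r)\,dr\le(8k)^{-2}$. Let $R_\tau$ be convolution with the probability measure $\sigma:=(1-\tau)\delta_0+\tau\rho\,dr$. From $\|q-q(\cdot-r)\|\le|r|\,\|\dot q\|$ we get $\|q-R_\tau q\|\le\|\dot q\|/8k$, and then
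\begin{equation}\label{oscillation}
\int\|q-(R_\tau q)(\cdot-r)\|^2\,d\sigma(r)\le\|\dot q\|^2\int\Big(|r|+\frac1{8k}\Big)^2d\sigma(r)\le\frac{\|\dot q\|^2}{16k^2}.
\end{equation}

Given a bounded Borel function $p$, put $p':=R_\tau p+\dot q/4k$. Apply Jensen's inequality in the fiber, then \eqref{shift} with $z=(R_\tau q,p)(t-r)$, and then \eqref{oscillation}:
\begin{align*}
\int G_k(q,p')\,dt
&\le\iint G_k\Big(q(t),\,p(t-r)+\frac{\dot q(t)}{4k}\Big)\,d\sigma(r)\,dt\\
&\le\int G_{2k}(R_\tau q,p)\,dt+2k\Big(\frac{\|\dot q\|^2}{16k^2}+\frac{\|\dot q\|^2}{16k^2}\Big).
\end{align*}
The error term equals $\|\dot q\|^2/4k$. On the other hand, since $\sigma$ is even,
\[
\int p'\cdot\dot q\,dt=\int p\cdot\frac{d}{dt}(R_\tau q)\,dt+\frac{\|\dot q\|^2}{4k}.
\]
Subtracting, we obtain
\[
\A_{G_{2k}}(R_\tau q,p)\le\A_{G_k}(q,p').
\]
Note that $p'\in V_N$ if $\tau=1$ or if $p\in V_N$. Taking suprema over $p$ and using \eqref{sup} gives the three inequalities.
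\end{proof}

\subsection{Passing to the limit}

Proposition \ref{galerkin} does not relate different values of $N$, and an ultrafilter spares us from doing so. Fix a nonprincipal ultrafilter $\mathcal U$ on $\N$, the same for all $K,a,b$. For vector spaces $W_N$, given for large $N$, let $\ulim_NW_N$ be the space of sequences $w_N\in W_N$ modulo those that vanish on a set in $\mathcal U$. A sequence with values in a finite set is constant on a set in $\mathcal U$. In particular $\ulim_NW=W$ for finite $W$.

Fix a degree $j$ and put
\[
X(k,N):=H_j^{[a,b)}(S_k|_{V_N}),\qquad Y(k,N):=H_j^{[a,b)}(S_{k,N}).
\]
Inclusions induce maps $X(k,N)\to X(k',N')$ and $Y(k,N)\to Y(k',N)$ for $k\le k'$ and $N\le N'$. By \eqref{sup} they also induce $X(k,N)\to Y(k,N)$. We call these maps and their composites \emph{canonical}.

\textbf{Step 1.} \emph{$\SH_j^{[a,b)}(K)\cong\varinjlim_k\ulim_NY(k,N)$.}

The spaces $T(G):=\ulim_NH^{[a,b)}_{j+d_N}(\A_G|_{E_N})$ form a direct system over $G\in\mathcal G_K$. For regular $H$ with $a,b\notin\Spec(H)$, the group $\HF_j^{[a,b)}(H)$ is finite. So Proposition \ref{galerkin} identifies it with $T(H)$, compatibly with the monotonicity maps. Both these $H$ and the $G_k$ are cofinal in $\mathcal G_K$, whence
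\[
\SH_j^{[a,b)}(K)\cong\varinjlim_{G\in\mathcal G_K}T(G)=\varinjlim_kT(G_k).
\]
Lemma \ref{duality} identifies $T(G_k)$ with $\ulim_NY(k,N)$.

\textbf{Step 2.} \emph{Inclusion induces $\varinjlim_{k,N}X(k,N)\cong H_j(\Lambda_K^b,\Lambda_K^a)$.}

On compact subsets of $\Lambda$, the maps $P_N$ converge uniformly to the identity. So for large $N$, the linear homotopy from $\mathrm{id}$ to $P_N$ moves a given compact subset of an open set $U$ into $U\cap V_N$, staying in $U$ and fixing $V_N$. This gives the classical isomorphism $\varinjlim_NH_*(U\cap V_N)\cong H_*(U)$; compare \cite{Palais}. Apply it to the open sets $\{S_k<c\}$, whose increasing union is $\Lambda^c_K$, and use the five lemma.

\textbf{Step 3.} \emph{The canonical maps induce an isomorphism}
\[
\iota\colon\varinjlim_{k,N}X(k,N)\to\varinjlim_k\ulim_NY(k,N).
\]

For $N\ge m(k)$, the first inequality of Lemma \ref{smoothing} shows that $R_1$ induces a map
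\[
r\colon Y(k,N)\to X(2k,m(k)),
\]
whose target does not depend on $N$. By the other two inequalities, the composites
\begin{gather}
X(k,N)\to Y(k,N)\xrightarrow{\ r\ }X(2k,m(k))\to X(2k,N),\label{first}\\
Y(k,N)\xrightarrow{\ r\ }X(2k,m(k))\to Y(2k,N)\label{second}
\end{gather}
are canonical. A class in the kernel of $\iota$ dies in $Y(k,N)$ for some $k$ and some $N\ge m(k)$. By \eqref{first} it dies in $X(2k,N)$. So $\iota$ is injective.

For surjectivity, take a sequence $\alpha_N\in Y(k,N)$. Choose $l$ and a regular $H$ with $a,b\notin\Spec(H)$ and $G_{2k}\le H\le G_l$, and fix a large $M$. By \eqref{first}, the canonical map $X(2k,m(k))\to X(2l,M)$ factors through $Y(2k,M)\to Y(l,M)$. By Lemma \ref{duality} and Proposition \ref{galerkin}, the latter factors through the finite group $\HF_j^{[a,b)}(H)$. So the images of the $r(\alpha_N)$ in $X(2l,M)$ take finitely many values, and they equal a single class $\alpha$ for all $N$ in some set of $\mathcal U$. For such $N\ge M$, \eqref{second} shows that $\alpha$ and $\alpha_N$ have the same image in $Y(2l,N)$. Thus $\iota(\alpha)$ is the class of $(\alpha_N)$.

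\textbf{Step 4.} Steps 1--3 give the required isomorphism, and it remains to check naturality. If $K'\subset K$, then $\mathcal G_K\subset\mathcal G_{K'}$, and replacing $K$ by $K'$ increases $G_k$ and decreases $S_k$ and $S_{k,N}$. Our isomorphism is composed of maps induced by inclusions and of the isomorphisms of Proposition \ref{galerkin} and Lemma \ref{duality}; the maps $r$ served only to prove bijectivity. Each of these commutes with shrinking $K$ and with increasing $a$ and $b$. For Proposition \ref{galerkin}, we use here the cofinal set of regular $H$ whose spectrum avoids $a,b,a',b'$. Hence the diagram in Theorem \ref{main} commutes. \qed

\section{Proof of Theorem \ref{capacity}}

\subsection{The capacity in terms of loops}

A \emph{convex body} is a compact convex set with nonempty interior. If its boundary is smooth, $c_{\EHZ}(K)$ is the least action of a closed characteristic on $\partial K$. In general it is the infimum of this number over the smooth convex bodies containing $K$.

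The definition of $c_{\SH}$ rests on the following fact \cite[Proposition 4.7]{Hermann}. For a smooth convex body $K$ and $0<\ep<c_{\EHZ}(K)$,
\begin{equation}\label{low}
\SH_n^{[0,\ep)}(K)\cong H_{2n}(T^*\R^n,T^*\R^n\setminus K)\cong\Z/2,
\end{equation}
compatibly with inclusions and with increasing $\ep$. For any nonempty compact $K$ and $a>0$, let $\theta_K^a\in\SH_n^{[0,a)}(K)$ be the image of the generator of $\SH_n^{[0,\ep)}(B)$, where $B\supset K$ is a large ball and $\ep$ is small. Then
\[
c_{\SH}(K):=\inf\{a>0\mid\theta^a_K=0\}.
\]
For the restricted contact type sets considered in \cite{Irie}, this agrees with the definition there, by naturality of the fundamental class.

Let $\kappa^a_K\in H_n(\Lambda_K^a,\Lambda_K^0)$ be the class of the constant loops at the points of a large disk in $\R^n$. The following corollary and its proof are those of \cite[Section 3.2]{Irie}.

\begin{cor}\label{formula}
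If $K$ is nonempty, compact and fiberwise convex, then $c_{\SH}(K)=\inf\{a>0\mid\kappa_K^a=0\}$.
\end{cor}

\begin{proof}
We show that $\theta^a_K$ corresponds to $\kappa^a_K$ under Theorem \ref{main}. By naturality and \eqref{low}, it suffices to show that $\kappa_B^\ep\ne0$ for a large ball $B$ and small $\ep<1$. This class maps to $\kappa^\ep_Q$, where $Q:=\{|q|\le1,\ |p|\le1\}$. The open set $\Lambda^0_Q$ consists of the loops that leave the unit disk, and $\Lambda_Q^\ep=\Lambda_Q^0\cup U$, where $U$ is the open set of loops of Euclidean length less than $\ep$. Excision and evaluation at $t=0$ give a map
\[
H_n(\Lambda_Q^\ep,\Lambda_Q^0)\cong H_n(U,U\cap\Lambda_Q^0)\to H_n(\R^n,\R^n\setminus\{0\})
\]
which sends $\kappa_Q^\ep$ to the generator.
\end{proof}

\subsection{Convex bodies}

First let $K$ be a smooth convex body, and put $c:=c_{\EHZ}(K)$. By \eqref{low}, $c_{\SH}(K)\ge c$. Let $(\gamma,\eta)\colon S^1\to\partial K$ be a closed characteristic of action $\int\eta\cdot\dot\gamma\,dt=c$. The vector $(-\dot\eta,\dot\gamma)$ is an outer normal to $K$ at $(\gamma,\eta)$, so at each time $t$,
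\[
p\cdot\dot\gamma\le\eta\cdot\dot\gamma+(q-\gamma)\cdot\dot\eta\qquad\text{for all }(q,p)\in K.
\]
Take $q=\lambda\gamma(t)+x$ with $\lambda\ge0$ and $x\in\R^n$, multiply by $\lambda$, and integrate. Since $\int\gamma\cdot\dot\eta\,dt=-c$, we obtain
\begin{equation}\label{length}
\len_K(\lambda\gamma+x)\le\lambda(2-\lambda)c\le c.
\end{equation}
The loop $\gamma$ is nonconstant, as $c>0$. Hence $\lambda\gamma+x$ leaves the projection of $K$, and so lies in $\Lambda_K^0$, once $(\lambda,x)$ is outside a bounded set. For any $a>c$, a large half-ball in $\R_{\ge0}\times\R^n$ therefore gives a chain in $\Lambda_K^a$ whose boundary modulo $\Lambda_K^0$ represents $\kappa_K^a$. Corollary \ref{formula} yields $c_{\SH}(K)\le c$.

Now let $K$ be any convex body. By Corollary \ref{formula}, on convex bodies $c_{\SH}$ is monotone, invariant under translations and homogeneous of degree $2$. Monotonicity gives $c_{\SH}(K)\le c_{\EHZ}(K)$. For the converse, assume that $0$ is an interior point of $K$. Given $\delta>0$, choose a smooth convex body $K'$ with $K\subset K'\subset(1+\delta)K$. Then
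\[
c_{\EHZ}(K)\le c_{\EHZ}(K')=c_{\SH}(K')\le(1+\delta)^2c_{\SH}(K),
\]
and we let $\delta\to0$. \qed

\begin{rem}
The subadditivity theorem \cite[Theorem 1.8]{Irie} uses the loop space description only through Corollary \ref{formula} and the bound \eqref{length}. Its deduction in \cite[Section 6]{Irie} therefore applies without change.
\end{rem}

\end{document}
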